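\documentclass[preprint,amsmath,amssymb,aps,pra]{revtex4-1}
\newcommand{\ket}[1]{\vert #1\rangle}
\newcommand{\bra}[1]{\langle #1\vert}

\begin{document}

\title{Collective state synthesis in an optical cavity with an imperfect and unknown Rydberg atom blockade}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the deterministic preparation of arbitrary collective states with up to $n$ excitations in a sample of $N$ atoms inside an optical cavity. The Rydberg pair shifts are finite, unequal and unknown, apart from a lower bound $B$. Ordinary blockade sequences then have an error proportional to $(\Gamma/B)^{2/3}$, where $\Gamma$ is the Rydberg decay rate. We construct an echo, made only of global resonant pulses, that cancels the blockade error to any order at a cost polynomial in that order. The total error becomes $n^2\Gamma/B$ times a polylogarithmic factor, uniformly in $N$ and in the pair shifts. A lower bound of $0.3\,\Gamma/B$, valid for every $N$, shows that the dependence on $\Gamma/B$ is optimal up to that factor. We also derive a limit on the fidelity of $n$-photon emission from the cavity that holds for any control of the atoms, and show when the scheme approaches it. All results are analytical, and the improvement is asymptotic in $\Gamma/B$.
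\end{abstract}

\maketitle

\section{Introduction}

We study how accurately Rydberg atom blockade can synthesize a collective state of an atomic ensemble, and from it a quantum state of the light leaving an optical cavity. In a real sample the blockade is finite, and it varies from pair to pair in a way that is not known. We show that global laser pulses can remove the resulting error in a time that grows only polylogarithmically with the desired accuracy. What remains is Rydberg decay, at nearly the smallest level possible.

Blockade operations must be fast compared with the Rydberg decay rate $\Gamma$ and slow compared with the pair shift $B$. For a duration $T$ the two errors scale as $\Gamma T$ and $(BT)^{-2}$, so the best compromise scales as $(\Gamma/B)^{2/3}$ \cite{SWM,Saffman16}. For two atoms one can do better by tailoring the pulses to a known shift \cite{Theis,Doultsinos}, by using a F\"orster dark state \cite{Petrosyan}, or by using a second Rydberg state with the opposite shift \cite{Shi}. The two-atom limit is proportional to $\Gamma/B$ \cite{Wesenberg,Doultsinos}. An ensemble is harder, because it has $N(N-1)/2$ different shifts of the same sign, which drive it out of the symmetric subspace \cite{Zeiher,Schauss,Magro26}. We know of no earlier synthesis protocol for such an ensemble with a proven exponent better than $2/3$.

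A cavity converts collective excitations into photons efficiently \cite{Gorshkov}. Kumar, Sheng, Sedlacek, Fan and Shaffer simulated a diamond scheme that prepares one or two excitations in up to three atoms in a cavity \cite{Kumar}. Their second excitation requires a pair shift that is known and common to all pairs. With a storage level, a perfect blockade gives any symmetric state \cite{Lukin,Keating} and many multimode light fields \cite{Nielsen,Wei}. Reference~\cite{Wei} models a finite blockade as a source of error, and Ref.~\cite{Pannier} suppresses leakage numerically in dipolar arrays of up to 19 atoms with known couplings. Without Rydberg states, arbitrary $n$-photon states can be made with an error proportional to $n/\sqrt{F_p}$, where $F_p$ is the single atom Purcell factor \cite{GT}. Nonclassical light from intracavity Rydberg ensembles has been observed \cite{Magro23,Hegels}.

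In this paper, we show that any symmetric state with at most $n\le N$ excitations can be prepared with infidelity
\begin{equation}
\epsilon\le c_0\,y\ln^{13}(1/y),\qquad y=\frac{n^2\Gamma}{B}\le\frac1{16}.
\label{main}
\end{equation}
Here $c_0$ is an absolute constant, and one pulse sequence works for all pair shifts $V_{ij}\ge B$. Conversely, if all shifts equal $B$ and decayed atoms are lost, every coherent protocol for a number state with $1\le n\le N-1$ has
\begin{equation}
\epsilon\ge0.3\,\Gamma/B\qquad(\Gamma/B\le10^{-4}).
\label{lower}
\end{equation}
The exponent is therefore raised from $2/3$ to its optimal value of 1. We also show that, for $NF_p\ge n$, the fidelity of the emitted light with an $n$-photon state obeys
\begin{equation}
\mathcal F\le\eta^n,\qquad\eta=\frac{NF_p}{1+NF_p},
\label{loss}
\end{equation}
whatever is done to the atoms. This extends the known efficiency limit of a linear memory \cite{Gorshkov} to interacting and arbitrarily driven atoms.

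Our method runs an ordinary preparation sequence forward and backward at a set of different speeds. A reflection is applied each time the atoms return to the ground state. The idea comes from Uhrig decoupling \cite{Uhrig,YangLiu,Pasini}, from its nested form \cite{West}, and from the use of reflections to protect a known state \cite{Dhar,Mukhtar}. Stretched and reversed gates appear in dynamically corrected gates \cite{KLV}. The new element is a choice of speeds for which the state is \emph{prepared} to high order, although the error cannot be reversed and no reflection about the target is available.

\section{Model}

Each atom has two ground levels $\ket g$ and $\ket h$, a Rydberg level $\ket r$, and a short-lived level $\ket e$. They form a diamond. The side $g\leftrightarrow r\leftrightarrow h$ stores collective excitations in $\ket h$. The side $h\leftrightarrow e\leftrightarrow g$ later releases them into the cavity. As in Ref.~\cite{Kumar}, the atoms are frozen and couple equally to each field, and intermediate levels of two-photon transitions are eliminated. During the preparation the Hamiltonian is ($\hbar=1$)
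\begin{equation}
H=D(t)+V,\qquad
D=\frac12\sum_{i=1}^N\big(\Omega_g\ket r\bra g_i+\Omega_h\ket r\bra h_i\big)+\mathrm{H.c.},\qquad
V=\sum_{i<j}V_{ij}\nu_i\nu_j,
\end{equation}
with $\nu_i=\ket r\bra r_i$ and $V_{ij}\ge B$. The Hilbert space is not truncated.

Let $\nu=\sum_i\nu_i$, and let $k$ count the atoms outside $\ket g$. Let $P$ project on $\nu\le1$ and put $Q=1-P$. Then $VP=0$ and $V\ge B$ on the range of $Q$. The atoms start in $\ket G=\ket{g\cdots g}$. The state $\ket\psi$ in which no decay has occurred evolves under $H-i\Gamma\nu/2$. Wherever the decayed atoms go, the infidelity with a target $\ket\Psi$ satisfies $\epsilon\le1-|\langle\Psi\ket\psi|^2$.

We drive one transition at a time and speak of $g$ pulses and $h$ pulses. A pulse of area $\vartheta$, phase $\phi$ and duration $t_p$ has the Rabi frequency
\begin{equation}
\Omega_{g,h}(t)=\frac{\vartheta e^{i\phi}}{t_p}f(t/t_p),\qquad
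f(\tau)\propto\sin^M(\pi\tau),\qquad\int_0^1f\,d\tau=1,
\end{equation}
where $M=2K$ and the integer $K\ge2$ is the order of the echo. We also use the gate $Z=(-1)^\nu$. It is exact and takes no time, since it amounts to adding $\pi$ to the phases of all later pulses.

Let $\ket k$ be the symmetric state with $k$ atoms in $\ket h$ and the rest in $\ket g$, so that $\ket0=\ket G$. Let $\ket{k,r}$ be the symmetric state with one further atom in $\ket r$. The target is $\ket\Psi=\sum_{k=0}^nc_k\ket k$. For perfect blockade it is reached by the Law-Eberly construction \cite{Law,Lukin}, which we recall. A $g$ pulse rotates each pair $\{\ket k,\ket{k,r}\}$ by $\vartheta\sqrt{N-k}$, and an $h$ pulse rotates each pair $\{\ket k,\ket{k-1,r}\}$ by $\vartheta\sqrt k$. Given a symmetric state with at most $j$ excitations, an $h$ pulse with $\vartheta\sqrt j\le\pi$ empties $\ket j$. A $g$ pulse with $\vartheta\sqrt{N-j+1}\le\pi$ then empties $\ket{j-1,r}$ and leaves at most $j-1$ excitations. Taking $j=n,\dots,1$ and inverting gives $2n$ pulses that map $\ket G$ to $\ket\Psi$, up to a phase. We call this the base sequence.

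To run a sequence at speed $x$ means to divide all durations by $x$ at fixed areas. This is equivalent to replacing $V$ by $V/x$, which defines the decay-free propagator $U(x)$ also for the unphysical values $x<0$. Its limit $U_0$ at $x\to0$, on the range of $P$, is the perfect blockade propagator. The reversed sequence $\bar U$ has the opposite order, all pulse phases shifted by $\pi$, and all gates inverted. Since $f(1-\tau)=f(\tau)$,
\begin{equation}
\bar U(x)=U(-x)^{-1}.
\label{reverse}
\end{equation}
Reversal therefore undoes the ideal evolution but doubles the first order error.

Put $\alpha=\pi/K$, $\theta_j=(j-\frac12)\alpha$, and
\begin{equation}
a_j=\cos\frac{\theta_j}2\,\sin\frac{j\alpha}2,\qquad
b_j=\cos\frac{\theta_j}2\,\sin\frac{(j-1)\alpha}2 .
\label{speeds}
\end{equation}
For two sequences $U$ and $R$ we define the echo
\begin{equation}
\mathcal E[U,R](x)=U(a_1x)\prod_{j=2}^K\Big[R\big(x\sin[(j-1)\alpha]\big)\,\bar U(b_jx)\,U(a_jx)\Big].
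\label{echo}
\end{equation}
The index increases from left to right, so $j=K$ is applied first. All speeds that occur are positive. The complete protocol is
\begin{equation}
\mathcal E\big[\mathcal E[U,R],Z\big],\qquad R=\bar YZY,
\label{protocol}
\end{equation}
where $U$ is the base sequence and $Y$ is a broadband inversion made of $h$ pulses. We specify $Y$ and the pulse durations in Sec.~\ref{results}.

\section{Cavity and Interaction Parameter Estimates}

The cavity has single atom coupling $g$ and field decay rate $\kappa$, and $\ket e$ decays into free space at rate $\Gamma_0$. The Purcell factor is $F_p=2g^2/(\kappa\Gamma_0)$. Reference~\cite{Kumar} quotes $(g,\kappa,\Gamma_0)=2\pi\times(50,72,6)\,$MHz, which gives $F_p\approx12$. For Rb at principal quantum number 90, it quotes $\Gamma=2\pi\times1.4\,$kHz and a shift of $2\pi\times220\,$MHz at $6.3\,\mu$m.

A sphere of that diameter holds $N\approx130$ atoms at $10^{12}\,$cm$^{-3}$. The three error scales are then $1/(NF_p)\approx7\times10^{-4}$, $(\Gamma/B)^{2/3}\approx3\times10^{-4}$ and $\Gamma/B\approx6\times10^{-6}$. The last two differ by a factor of about 50. The constants in our proof are not optimized and are much larger than this factor. Equation~(\ref{main}) thus establishes a scaling law, and does not establish a gain at these particular values.

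\section{The Purcell Regime}

The stored state is read out by a resonant field of Rabi frequency $\Omega$ on $h\leftrightarrow e$. We take the limit of weak $\Omega$, in which $\ket e$ and the cavity can be eliminated for any ratio $g/\kappa$ \cite{Reiter}. The field couples $\ket k$ with amplitude $\Omega\sqrt k/2$ to a state with one atom in $\ket e$. That state decays at rate $\Gamma_0$ into free space and at rate $N_kF_p\Gamma_0$ through the cavity, where $N_k=N-k+1$. Hence $\ket k$ decays at rate $k\gamma_k$, and the photon leaves through the cavity with probability $\eta_k$, where
\begin{equation}
\gamma_k=\frac{\Omega^2}{\Gamma_0(1+N_kF_p)},\qquad\eta_k=\frac{N_kF_p}{1+N_kF_p}.
\end{equation}

The amplitude for $k$ cavity emissions with waiting times $\tau_k,\dots,\tau_1$ is $\prod_j\sqrt{j\gamma_j\eta_j}\,e^{-j\gamma_j\tau_j/2}$. Setting $\gamma_j=\gamma_1$ and $\eta_j=1$ gives the $k$-photon state of the mode $\sqrt{\gamma_1}e^{-\gamma_1t/2}$. The overlap of the two is $\prod_{j\le k}2\sqrt{\eta_j\gamma_j\gamma_1}/(\gamma_j+\gamma_1)$, which is positive and decreases with $k$. Moreover $(\gamma_j-\gamma_1)/(\gamma_j+\gamma_1)\le(j-1)/N$. The state $\ket\Psi$ is therefore copied into this mode with infidelity at most
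\begin{equation}
\epsilon_e=\frac{n}{(N-n+1)F_p}+\frac{n^3}{3N^2}.
\end{equation}
Both kinds of term are known \cite{Gorshkov,GT}. The square root of the infidelity is a metric that contracts under quantum channels \cite{Gilchrist}, so preparation followed by readout gives
\begin{equation}
1-\mathcal F\le(\sqrt\epsilon+\sqrt{\epsilon_e})^2 .
\label{light}
\end{equation}

We now derive Eq.~(\ref{loss}). The atomic Hamiltonian may be arbitrary. We assume that the cavity couples only to $g\leftrightarrow e$, that the atoms decay on this transition into independent reservoirs, and that the cavity and reservoirs start in vacuum. The output is not sent back. The normal modes $\hat b_\omega$ of the cavity and its output couple to $J=N^{-1/2}\sum_i\ket g\bra e_i$ with squared strength $Ng^2\kappa/[\pi(\kappa^2+\omega^2)]$. The symmetric combination $\hat c_\omega$ of the $N$ free space reservoirs couples to the same operator $J$, with squared strength $\Gamma_0/2\pi$.

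At each frequency, one combination of $\hat b_\omega$ and $\hat c_\omega$ is thus uncoupled from the atoms and stays in vacuum. The output $\hat b_\omega$ is a mixture of this vacuum mode and the coupled mode, as at a beam splitter. The transmission is largest at $\omega=0$, where it equals $\eta$. Any possible output is consequently some state of light that has suffered a uniform loss $1-\eta$. It contains exactly $n$ photons with probability at most
\begin{equation}
\max_{m\ge n}\binom mn\eta^n(1-\eta)^{m-n}.
\end{equation}
The ratio of successive terms is at most $(n+1)(1-\eta)$, which does not exceed 1 for $NF_p\ge n$. The maximum is then $\eta^n$, which proves Eq.~(\ref{loss}).

Equations~(\ref{loss}) and (\ref{light}) both give $1-\mathcal F\simeq n/(NF_p)$ when $N\gg n^2F_p$, $NF_p\gg n$ and $\epsilon\ll n/(NF_p)$. The remaining task is to make $\epsilon$ small.

\section{Verification of the Model}

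Before the general proof, we check for $n=1$ that the exponent $2/3$ does arise and that the echo removes it. To first order in $1/V_{ij}$, the doubly excited states add $H_1=-PDQV^{-1}QDP$ to the perfect blockade Hamiltonian. For real $\Omega_g$, put $\Theta=\sqrt N\int\Omega_g\,dt$, so that the ideal state is $\cos(\Theta/2)\ket G-i\sin(\Theta/2)\ket{0,r}$. Let $\bar w$ and $\sigma$ be the mean and standard deviation over $i$ of $N^{-1}\sum_{j\ne i}1/V_{ij}$. Then $H_1\ket G=0$ and
\begin{equation}
H_1\ket{0,r}=-\tfrac12\dot\Theta^2\big(\bar w\ket{0,r}+\sigma\ket\perp\big),
\end{equation}
where $\ket\perp$ is a normalized, nonsymmetric state with one Rydberg atom. In the frame of the ideal evolution, the first order error orthogonal to $\ket G$ is
\begin{equation}
\frac12\int\dot\Theta^2\sin\frac\Theta2\Big(\bar w\cos\frac\Theta2\,\ket{0,r}+\sigma\ket\perp\Big)dt .
\label{first}
\end{equation}

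Consider a $\pi$ pulse of any smooth shape with $0\le\Theta\le\pi$. Put $I=\int\dot\Theta^2\sin(\Theta/2)dt$ and $T_r=\int\sin^2(\Theta/2)dt$. The Cauchy-Schwarz inequality gives $IT_r\ge[\int_0^\pi\sin^{3/2}(\Theta/2)d\Theta]^2\ge\pi^2/4$. To leading order the error is then at least
\begin{equation}
\Gamma T_r+\frac{\sigma^2I^2}4\ge3\Big(\frac{\pi^2\Gamma\sigma}{16}\Big)^{2/3}.
\end{equation}
For a fixed geometry $\sigma\propto1/B$, so shaping such a pulse cannot improve the exponent.

Now apply the echo with $R=Z$ to this pulse. The vector (\ref{first}) is proportional to the speed, is the same for the forward and reversed pulses, and changes sign at each $Z$. Its total weight is
\begin{equation}
\sum_{j=1}^K(-1)^{j-1}(a_j+b_j)=\cos\frac\alpha4\sum_{j=1}^K(-1)^{j-1}\sin\theta_j=0 .
\end{equation}
For $K=2$ the three pulses have speeds $a_2=\sin(\pi/8)$, $b_2=a_2/\sqrt2$ and $a_1=a_2+b_2$. The second order error of a single pulse enters with weights $a_j^2-b_j^2\propto\sin\theta_j(1+\cos\theta_j)$. For $K=3$ their alternating sum is $(2+\sqrt3)/4-1+(2-\sqrt3)/4=0$, as the general result requires.

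\section{Analytical Results}
\label{results}

We prove Eq.~(\ref{main}) in four steps. We expand a single pulse in powers of its speed, show that the echo cancels the low orders, construct the reflections, and add up the errors. We then prove Eq.~(\ref{lower}).

The first step is an adiabatic expansion of the usual kind \cite{Nenciu}, with bounds that do not depend on $N$ or on the largest shift. Consider input states with $k\le L$. Call $\mu\ge1$ a size of a pulse if $\mu\ge\vartheta\sqrt N$ for a $g$ pulse, or $\mu\ge\vartheta\sqrt L$ for an $h$ pulse. Put $\xi=1/(Bt_p)$ and suppose that $\zeta=256M^4\mu^2|\xi|\le1/2$. We claim that there are operators $U_j$ on the range of $P$, independent of $\xi$ and $\Gamma$, such that
\begin{equation}
\|\xi^jU_j\psi\|\le\zeta^j,\qquad
\Big\|U^\Gamma\psi-\sum_{j<M}\xi^jU_j\psi\Big\|\le\zeta^M+2\Gamma t_p
\label{expansion}
\end{equation}
for every unit vector $\psi=P\psi$ with $k\le L$. Here $U^\Gamma$ is the propagator of $H-i\Gamma\nu/2$. For $\Gamma=0$ the claim holds for both signs of $\xi$.

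With $\tau=t/t_p$, $d=t_pD$ and $W=V/B$, the decay-free equation is $(i\partial_\tau-d-W/\xi)\psi=0$. Define $\psi_j=p_j+q_j$, with $p_j$ and $q_j$ in the ranges of $P$ and $Q$, by
\begin{equation}
q_0=0,\qquad i\partial_\tau p_j=Pd\,\psi_j,\qquad q_{j+1}=W^{-1}Q(i\partial_\tau-d)\psi_j,
\label{recursion}
\end{equation}
where $p_0(0)=\psi$ and $p_j(0)=0$ for $j\ge1$. Set $U_j\psi=p_j(1)$. By induction, $\psi_j$ has $\nu\le j+1$, and $q_j$ has zeros of order at least $M-j+1$ at $\tau=0$ and $1$. The function $\tilde\psi=\sum_{j<M}\xi^j\psi_j+\xi^Mq_M$ therefore starts at $\psi$ and ends at $\sum_{j<M}\xi^jU_j\psi$. By Eq.~(\ref{recursion}), it satisfies
\begin{equation}
(i\partial_\tau-d-W/\xi)\tilde\psi=\xi^M(i\partial_\tau-d)q_M .
\label{residual}
\end{equation}

To bound these terms, suppose that $N'$ atoms occupy the two driven levels. On states with $\nu\le M+1$, the collective raising and lowering operators have norm at most $\sqrt{(M+2)N'}$. Also $f\le\sqrt{2M}$, so Bernstein's inequality gives $|f^{(l)}|\le\sqrt{2M}(\pi M)^l$. On such states we thus have $\|d^{(l)}\|\le d_0(\pi M)^l$, with $d_0=2\mu M$. Put $\omega_0=8\mu M^2$ and, for $m\le M+1$,
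\begin{equation}
\|u\|_m=\max_{0\le l\le m}\ \omega_0^{-l}\sup_\tau\|u^{(l)}(\tau)\| .
\end{equation}
The Leibniz rule and $(1+\pi M/\omega_0)^{M+1}\le2$ give
\begin{equation}
\|du\|_m\le2d_0\|u\|_m\le\tfrac12\omega_0\|u\|_m,\qquad
\|(i\partial_\tau-d)u\|_{m-1}\le2\omega_0\|u\|_m .
\end{equation}

Since $PdP$ is Hermitian, $\|p_0\|_0=1$ and $\|p_j\|_0\le d_0\|q_j\|_0$ for $j\ge1$. Differentiating the equation for $p_j$ gives $\omega_0^{-l-1}\|p_j^{(l+1)}\|\le(\|p_j\|_l+\|q_j\|_l)/2$. Hence $\|p_0\|_m\le1$, and for $j\ge1$ we have $\|p_j\|_m\le d_0\|q_j\|_m$ and $\|\psi_j\|_m\le\omega_0\|q_j\|_m$. Since $\|W^{-1}Q\|\le1$, we also have $\|q_{j+1}\|_{m-1}\le2\omega_0\|\psi_j\|_m$. Together these give
\begin{equation}
\|\psi_j\|_{M+1-j}\le(4\omega_0^2)^j,\qquad\|(i\partial_\tau-d)q_M\|_0\le(4\omega_0^2)^M .
\end{equation}
As $4\omega_0^2|\xi|=\zeta$, the right side of Eq.~(\ref{residual}) has norm at most $\zeta^M$. Decay adds a residual of norm at most $\frac12\Gamma t_p\sum_j(j+1)\zeta^j\le2\Gamma t_p$. The exact propagator is a contraction, so integrating the residual proves Eq.~(\ref{expansion}).

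The second step is algebraic. By Eq.~(\ref{expansion}) with $L=N$, every sequence has an asymptotic power series in $x$ on the range of $P$, and these series obey Eq.~(\ref{reverse}). In this step we work modulo $x^K$. Suppose that $R(-x)=R(x)^{-1}$. Then $R_0^2=1$, and we denote the eigenspaces of $R_0$ by $\mathcal H_\pm$. We claim that for every sequence $U$,
\begin{equation}
\mathcal E[U,R](x)=U_0E'(x),\qquad E'(x)\,\mathcal H_+=\mathcal H_+\pmod{x^K}.
\label{invariance}
\end{equation}

To see this, write $U(x)=U_0E(x)$ and define
\begin{equation}
a(\theta)=\tfrac12\big[\sin(\theta+\alpha/4)+\sin(\alpha/4)\big],
\end{equation}
\begin{equation}
\Lambda(\theta)=E\big(a(-\theta)x\big)^{-1}E\big(a(\theta)x\big),\qquad\rho(\theta)=R(x\sin\theta).
\end{equation}
Both $\Lambda$ and $\rho$ turn into their inverses under $\theta\to-\theta$. Since $a(\theta_j)=a_j$ and $a(-\theta_j)=-b_j$, Eq.~(\ref{reverse}) gives $\Lambda(\theta_j)=\bar U(b_jx)U(a_jx)$ for $j\ge2$. Since $b_1=0$, we have $U_0\Lambda(\theta_1)=U(a_1x)$. With $S(\theta)=\Lambda(\theta+\alpha/2)\rho(\theta+\alpha)$ and $\rho(\pi)=R_0$, Eq.~(\ref{echo}) becomes
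\begin{equation}
E'R_0=S(0)\,S(\alpha)\cdots S(\pi-\alpha).
\label{product}
\end{equation}

Call a series regular if its coefficient of $x^p$ is a trigonometric polynomial in $\theta$ of degree at most $p$. Sums, products and inverses of regular series are regular. In particular $S=R_0+O(x)$ is regular. We look for a regular map $X(\theta)=O(x)$ from $\mathcal H_+$ to $\mathcal H_-$ whose graphs $\mathcal G(\theta)=\{u+X(\theta)u\}$ satisfy
\begin{equation}
S(\theta)\,\mathcal G(\theta+\alpha)=\mathcal G(\theta).
\label{graph}
\end{equation}
In blocks this reads $S_{-+}+S_{--}X(\theta+\alpha)=X(\theta)[S_{++}+S_{+-}X(\theta+\alpha)]$. At order $x^p$ it equates $X_p(\theta)+X_p(\theta+\alpha)$ to a trigonometric polynomial of degree at most $p$, which is fixed by the lower orders. Because $1+e^{iq\alpha}\ne0$ for $|q|<K$, there is exactly one regular solution modulo $x^K$.

The family $\tilde{\mathcal G}(\theta)=\rho(\theta)^{-1}\mathcal G(-\theta)$ is also the graph of a regular map of order $x$. Equation~(\ref{graph}) at the angle $-\theta-\alpha$ states that $\Lambda(\theta+\alpha/2)^{-1}\tilde{\mathcal G}(\theta)=\mathcal G(-\theta-\alpha)$. Therefore
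\begin{equation}
S(\theta)\,\tilde{\mathcal G}(\theta+\alpha)=\Lambda(\theta+\alpha/2)\,\mathcal G(-\theta-\alpha)=\tilde{\mathcal G}(\theta),
\end{equation}
and uniqueness gives $\tilde{\mathcal G}=\mathcal G$. At $\theta=0$ and $\theta=\pi$ we have $\rho=R_0$, which maps the graph of $X$ to that of $-X$. Thus $X(0)=X(\pi)=0$. The product (\ref{product}) maps $\mathcal G(\pi)=\mathcal H_+$ onto $\mathcal G(0)=\mathcal H_+$, which proves Eq.~(\ref{invariance}).

The third step is to find two commuting reflections whose only common fixed state is $\ket G$. An $h$ pulse conserves the set $\mathcal A$ of atoms outside $\ket g$. For a set of $k\ge1$ atoms, the range of $P$ contains the state $\ket{\mathcal A}$ with all of them in $\ket h$, and $k$ states with one of them in $\ket r$. For perfect blockade, the pulse rotates $\ket{\mathcal A}$ and the symmetric combination $\ket{\mathcal A,r}$ by the angle $\vartheta\sqrt k$. The other $k-1$ combinations are dark. We want $Y$ to invert all of these doublets at once.

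We use a result of Low, Yoder and Chuang [Ref.~\cite{LYC}, Theorem 2(3)]. Let $\ell$ be odd, and let $A$ be a real odd polynomial of degree at most $\ell$ with $A(1)=1$, $A^2\le1$ on $[-1,1]$, and $A^2\ge1$ on $[1,\infty)$. Then there are phases for which $\ell$ resonant rotations by a common angle $\Theta$ have diagonal matrix elements $A(\cos\frac\Theta2)$, for every $\Theta$.

For $0<\delta<1$, take the Chebyshev polynomial $A(u)=\delta\,T_\ell(\beta u)$ with $\beta=\cosh[\ell^{-1}\mathrm{arccosh}(1/\delta)]$. Because $\cosh u\cos u\le1$ on $[0,\pi/2]$,
\begin{equation}
\big|A\big(\cos\tfrac\Theta2\big)\big|\le\delta\quad\text{for }\Theta_0\le\Theta\le\pi,\qquad
\text{provided that }\ell\ge\frac{2\ln(2/\delta)}{\Theta_0}.
\label{cheb}
\end{equation}
The composite rotation is then within $2\delta$ of an exactly off-diagonal unitary. We let $Y$ be this sequence of $h$ pulses, with $\vartheta=\Theta_0=\pi/\sqrt L$ and $\ell\le\sqrt L\ln(2/\delta)+2$. It covers all $1\le k\le L$.

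For the analysis only, we append to $Y$ a unitary $\Phi$ that makes $Y_0$ exactly off-diagonal on every doublet, and we begin $\bar Y$ with $\Phi^{-1}$. The gate $\Phi$ acts within the doublets, is independent of $x$, and is within $2\delta$ of the identity for $k\le L$. Equation~(\ref{reverse}) shows that $R=\bar YZY$ obeys $R(-x)=R(x)^{-1}$. The eigenvalues of $(R_0,Z)$ are $(+,+)$ on $\ket G$, $(-,+)$ on $\ket{\mathcal A}$, $(+,-)$ on $\ket{\mathcal A,r}$, and $(-,-)$ on the dark states.

We now apply Eq.~(\ref{invariance}) twice. The inner echo in Eq.~(\ref{protocol}) equals $U_0'E_1(x)$, where $U_0'=U_0R_0^{K-1}$ and $E_1=1+O(x)$ preserves the $+1$ eigenspace of $R_0$. The outer echo equals $U_0'E_2(x)$, where $E_2$ preserves the $+1$ eigenspace of $Z$. By Eq.~(\ref{product}), $E_2$ is a product of factors $Z$ and rescaled factors $E_1^{\pm1}$. It therefore also preserves the $+1$ eigenspace of $R_0$, and so maps $\ket G$ to a multiple of itself. Since $U_0'\ket G=U_0\ket G$,
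\begin{equation}
\mathcal E\big[\mathcal E[U,R],Z\big](x)\ket G\propto\ket\Psi\pmod{x^K}.
\label{cancel}
\end{equation}
No information about the $V_{ij}$ has entered the pulses.

The fourth step is to add up the errors. The operators $U_j$ of an $h$ pulse conserve $k$, and those of a $g$ pulse raise it by at most one. The protocol has $(2K-1)^2n$ pulses of type $g$, so we may take $L=4K^2n$. Let $z=\sum_p\zeta_p\le1/2$, where the sum runs over all pulses, and let $T$ be the total duration.

Let $\psi_{\rm pol}$ be the vector obtained from $\ket G$ by replacing each pulse by its polynomial in Eq.~(\ref{expansion}) and inserting the gates $\Phi^{\pm1}$, of which there are fewer than $4K^2$. The intermediate vectors have norm at most $\prod_p(1+\zeta_p^M)\le2$. Making the replacements one at a time, starting with the first pulse, gives
\begin{equation}
\|\psi(T)-\psi_{\rm pol}\|\le\Delta+4\Gamma T,\qquad\Delta=2z^{2K}+16K^2\delta .
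\end{equation}
The same estimate at $\Gamma=0$ shows that $\|\psi_{\rm pol}\|\ge1-\Delta$. The part of $\psi_{\rm pol}$ of order $x^j$ has norm at most $z^j$. By Eq.~(\ref{cancel}), its component orthogonal to $\ket\Psi$ therefore has norm at most $2z^K$. It follows that $|\langle\Psi\ket{\psi_{\rm pol}}|\ge1-2\Delta-4z^{2K}$, and hence
\begin{equation}
\epsilon\le20z^{2K}+96K^2\delta+8\Gamma T .
\label{budget}
\end{equation}

We give each pulse of $U$ and $Y$ the duration $\mu_p/B$ at unit speed. In the protocol it runs at a speed $s_px$, where $s_p\le1$ is the product of one speed factor from each echo. Then
\begin{equation}
z=256M^4x\sum_p\mu_ps_p,\qquad T=\frac1{Bx}\sum_p\frac{\mu_p}{s_p}.
\label{cost}
\end{equation}
Choose $\delta=4^{-K}/(96K^2)$. The sizes in the base sequence can be taken as $\pi\sqrt{N/(N-j+1)}$ and $\pi\sqrt{L/j}$, for $j=1,\dots,n$. They add up to at most $2\pi n+2\pi\sqrt{Ln}$. Those in $R$ add up to $2\pi\ell$. Both totals are $O(K^2n)$.

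One echo contains fewer than $3K$ factors. The inequality $\sin u\ge2u/\pi$ on $[0,\pi/2]$ gives
\begin{equation}
a_j\ge\frac{j(K-j+\frac12)}{K^2},\qquad
b_j\ge\frac{(j-1)(K-j+\frac12)}{K^2},\qquad
\sin j\alpha\ge\frac{2\min(j,K-j)}K ,
\end{equation}
so its inverse speeds add up to $O(K\ln K)$. For the two nested echoes, $\sum_p\mu_ps_p=O(K^4n)$ and $\sum_p\mu_p/s_p=O(K^4n\ln^2K)$. Fixing $x$ by $z=1/2$, we obtain
\begin{equation}
\epsilon\le21\cdot4^{-K}+8\Gamma T,\qquad T=O\big(n^2K^{12}\ln^2K/B\big),
\label{final}
\end{equation}
with an absolute implied constant. The choice $K=\lceil\log_4(1/y)\rceil$ proves Eq.~(\ref{main}).

Two variants follow from the same proof. For $n=1$ it is enough to apply the echo with $R=Z$ to the $g$ pulse. The level $\ket h$ is empty during that echo, and the final $h$ pulse acts on at most one excitation and is unaffected by $V$. Equation~(\ref{budget}) then holds with $\delta=0$. Optimizing $z$ at fixed $K$ gives $\epsilon=O[(\Gamma/B)^{2K/(2K+1)}]$. Three $g$ pulses give the exponent $4/5$, and five give $6/7$.

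For a number state, the atom number need not be known either. Suppose that $N_0/2\le N\le N_0$ and $n\le N_0/4$. Replace each $g$ pulse of the base sequence by the inversion (\ref{cheb}), with $\vartheta=\pi/\sqrt{N_0}$, $\Theta_0=\pi/2$ and tolerance $\Gamma/B$. This takes $\ell'=O[\ln(B/\Gamma)]$ pulses. For every such $N$, the ideal output is within $2n\Gamma/B$ of $\ket n$, up to a phase. The counting above holds with $n\ell'$ in place of $n$, so Eq.~(\ref{main}) acquires only a factor $O[\ln^2(B/\Gamma)]$.

We turn to the lower bound (\ref{lower}). Let $|V_{ij}|\le B$, and allow arbitrary single atom Hamiltonians, including individual addressing and extra levels. The atoms start in a product state and interact only through $V$. A decayed atom ends in a dummy level and is not recovered. Then
\begin{equation}
\epsilon=1-|\langle\Psi\ket{\psi(T)}|^2\ge1-\|\psi(T)\|^2=\Gamma\int_0^T\bra\psi\nu\ket\psi\,dt .
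\label{exposure}
\end{equation}

Let $\lambda(t)$ be the largest overlap of $\ket{\psi(t)}$ with a normalized product state, and let $\ket\varphi$ attain it with $\langle\varphi\ket\psi=\lambda>0$. Maximality implies $\bra\varphi O_i\ket\psi=\lambda\bra\varphi O_i\ket\varphi$ for every single atom operator $O_i$. With $\bar\nu_i=\bra\varphi\nu_i\ket\varphi$, this gives $\lambda\bar\nu_i\le\sqrt{\bar\nu_i}\,\|\nu_i\psi\|$, and so $\lambda^2\sum_i\bar\nu_i\le\bra\psi\nu\ket\psi$.

The function $\lambda$ is Lipschitz, and at almost every time $\dot\lambda\ge\mathrm{Re}\,\bra\varphi(-iH-\Gamma\nu/2)\ket\psi$. Hermitian single atom terms do not contribute to the right side. We may therefore replace $H$ by $\sum_{i<j}V_{ij}(\nu_i-\bar\nu_i)(\nu_j-\bar\nu_j)$. Its terms map $\ket\varphi$ to mutually orthogonal vectors of squared norm at most $B^2\bar\nu_i\bar\nu_j$, whose sum has norm at most $B\sum_i\bar\nu_i/\sqrt2$. Consequently
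\begin{equation}
\lambda^2\dot\lambda\ge-\Big(\frac B{\sqrt2}+\frac\Gamma2\Big)\bra\psi\nu\ket\psi .
\end{equation}

The largest squared overlap of $\ket n$ with a product state is $\binom Nn(n/N)^n(1-n/N)^{N-n}$ \cite{WeiGoldbart,Hubener}, which is at most $1/2$ for $1\le n\le N-1$. Hence $\lambda(T)\le2^{-1/2}+\sqrt\epsilon$, while $\lambda(0)=1$. Integrating and using Eq.~(\ref{exposure}), we find
\begin{equation}
1-\big(2^{-1/2}+\sqrt\epsilon\big)^3\le\Big(\frac{3B}{\sqrt2\,\Gamma}+\frac32\Big)\epsilon .
\end{equation}
If $\Gamma/B\le10^{-4}$ and $\epsilon<0.3\,\Gamma/B$, the left side exceeds $0.638$ and the right side is below $0.637$. This contradiction proves Eq.~(\ref{lower}). A protocol that works for all $V_{ij}\ge B$ must work for $V_{ij}=B$, so the bound applies to it.

\section{Discussion}

Uhrig decoupling preserves a state while an unwanted Hamiltonian acts between ideal, instantaneous pulses. Here the error is made by the pulses themselves, and it contains a different unknown many-body operator at each order in the speed. The sums $a_j+b_j\propto\sin\theta_j$ reproduce Uhrig's intervals. The differences $a_j-b_j$ preserve the mirror symmetry of the sequence while making $b_1=0$. The last reversal would be infinitely slow, and thus perfect, so omitting it leaves the atoms in the target state. One echo of order $K$ uses $2K-1$ copies of the sequence, whereas the cost of concatenated gates grows at least exponentially with the order \cite{KLV}.

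Compared with Ref.~\cite{Kumar}, the scheme reaches any number of excitations and any superposition of them, and needs neither a flat interaction potential nor a calibrated shift. It does need the storage level $\ket h$. Compared with the synthesis of Refs.~\cite{Lukin,Keating}, it adds protection against the finite blockade. Without the echo, our estimate becomes $\epsilon\le20z^2+O(y/z)$, which gives $\epsilon=O(y^{2/3})$ in the same variable $y$ as Eq.~(\ref{main}). The two-atom bound of Ref.~\cite{Doultsinos} has a sharper constant than Eq.~(\ref{lower}). Our bound shows that adding atoms cannot remove the limit.

Since Eq.~(\ref{final}) bounds the duration, it also limits the time for which other noise acts. Markovian dephasing of the Rydberg level is covered by adding its jump rate to $\Gamma$. We have neglected laser noise, scattering from intermediate levels, other Rydberg levels, atomic motion, mirror loss and the spatial variation of the cavity coupling.

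The logarithmic power in Eq.~(\ref{main}) comes from simple worst-case estimates, and we do not claim that it or the factor $n^2$ is optimal. Number states are insensitive to a common phase error, so the uncorrected sequence may have a milder dependence on $n$ for them. Equation~(\ref{lower}) does not cover protocols that detect decay events and start again. Whether the short echoes are useful at present values of $\Gamma/B$ requires a numerical study, which we have not made.

\section{Conclusion}

We have shown that an unknown and nonuniform Rydberg blockade is, up to logarithmic factors, as good as a calibrated one for synthesizing collective states with a fixed maximum number of excitations. A nested echo of global pulses changes the scaling of the error from $(\Gamma/B)^{2/3}$ to nearly $\Gamma/B$ for any number of atoms, and no coherent protocol has a better exponent. When the preparation error is small and $N$ is large, the cavity converts number states into photons with an infidelity approaching $n/(NF_p)$, the smallest that any control of the atoms allows.

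\begin{thebibliography}{99}
\bibitem{SWM} M. Saffman, T. G. Walker, and K. M{\o}lmer, Rev. Mod. Phys. \textbf{82}, 2313 (2010).
\bibitem{Saffman16} M. Saffman, J. Phys. B \textbf{49}, 202001 (2016).
\bibitem{Theis} L. S. Theis, F. Motzoi, F. K. Wilhelm, and M. Saffman, Phys. Rev. A \textbf{94}, 032306 (2016).
\bibitem{Doultsinos} G. Doultsinos, A. Delakouras, and D. Petrosyan, arXiv:2512.13379.
\bibitem{Petrosyan} D. Petrosyan, F. Motzoi, M. Saffman, and K. M{\o}lmer, Phys. Rev. A \textbf{96}, 042306 (2017).
\bibitem{Shi} X.-F. Shi, Phys. Rev. Applied \textbf{10}, 034006 (2018).
\bibitem{Wesenberg} J. H. Wesenberg, K. M{\o}lmer, L. Rippe, and S. Kr\"oll, Phys. Rev. A \textbf{75}, 012304 (2007).
\bibitem{Zeiher} J. Zeiher \textit{et al.}, Phys. Rev. X \textbf{5}, 031015 (2015).
\bibitem{Schauss} P. Schauss, arXiv:1706.09014.
\bibitem{Magro26} V. Magro, S. Garcia, and A. Ourjoumtsev, arXiv:2601.18506.
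\bibitem{Gorshkov} A. V. Gorshkov, A. Andr\'e, M. D. Lukin, and A. S. S{\o}rensen, Phys. Rev. A \textbf{76}, 033804 (2007).
\bibitem{Kumar} S. Kumar, J. Sheng, J. A. Sedlacek, H. Fan, and J. P. Shaffer, arXiv:1504.04898.
\bibitem{Lukin} M. D. Lukin \textit{et al.}, Phys. Rev. Lett. \textbf{87}, 037901 (2001).
\bibitem{Keating} T. Keating \textit{et al.}, Phys. Rev. Lett. \textbf{117}, 213601 (2016).
\bibitem{Nielsen} A. E. B. Nielsen and K. M{\o}lmer, Phys. Rev. A \textbf{81}, 043822 (2010).
\bibitem{Wei} Z.-Y. Wei, D. Malz, A. Gonz\'alez-Tudela, and J. I. Cirac, Phys. Rev. Research \textbf{3}, 023021 (2021).
\bibitem{Pannier} I. Pannier-G\"unther, V. Buchemmavari, P. M. Poggi, and I. H. Deutsch, arXiv:2606.02283.
\bibitem{GT} A. Gonz\'alez-Tudela, V. Paulisch, D. E. Chang, H. J. Kimble, and J. I. Cirac, Phys. Rev. Lett. \textbf{115}, 163603 (2015).
\bibitem{Magro23} V. Magro, J. Vaneecloo, S. Garcia, and A. Ourjoumtsev, Nat. Photon. \textbf{17}, 688 (2023).
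\bibitem{Hegels} H. Hegels, M. Eichenberger, G. Rempe, and S. D\"urr, arXiv:2609.27983.
\bibitem{Uhrig} G. S. Uhrig, Phys. Rev. Lett. \textbf{98}, 100504 (2007).
\bibitem{YangLiu} W. Yang and R.-B. Liu, Phys. Rev. Lett. \textbf{101}, 180403 (2008).
\bibitem{Pasini} S. Pasini and G. S. Uhrig, J. Phys. A \textbf{43}, 132001 (2010).
\bibitem{West} J. R. West, B. H. Fong, and D. A. Lidar, Phys. Rev. Lett. \textbf{104}, 130501 (2010).
\bibitem{Dhar} D. Dhar, L. K. Grover, and S. M. Roy, Phys. Rev. Lett. \textbf{96}, 100405 (2006).
\bibitem{Mukhtar} M. Mukhtar, T. B. Saw, W. T. Soh, and J. Gong, Phys. Rev. A \textbf{81}, 012331 (2010).
\bibitem{KLV} K. Khodjasteh, D. A. Lidar, and L. Viola, Phys. Rev. Lett. \textbf{104}, 090501 (2010).
\bibitem{Law} C. K. Law and J. H. Eberly, Phys. Rev. Lett. \textbf{76}, 1055 (1996).
\bibitem{Reiter} F. Reiter and A. S. S{\o}rensen, Phys. Rev. A \textbf{85}, 032111 (2012).
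\bibitem{Gilchrist} A. Gilchrist, N. K. Langford, and M. A. Nielsen, Phys. Rev. A \textbf{71}, 062310 (2005).
\bibitem{Nenciu} G. Nenciu, Commun. Math. Phys. \textbf{152}, 479 (1993).
\bibitem{LYC} G. H. Low, T. J. Yoder, and I. L. Chuang, Phys. Rev. X \textbf{6}, 041067 (2016); arXiv:1603.03996.
\bibitem{WeiGoldbart} T.-C. Wei and P. M. Goldbart, Phys. Rev. A \textbf{68}, 042307 (2003).
\bibitem{Hubener} R. H\"ubener, M. Kleinmann, T.-C. Wei, C. Gonz\'alez-Guill\'en, and O. G\"uhne, Phys. Rev. A \textbf{80}, 032324 (2009).
\end{thebibliography}

\end{document}
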